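\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Depth two quantum modularity for {\tt H}-graphs]
{A short proof of depth two quantum modularity for unimodular {\tt H}-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Mahlburg, and Milas showed that the homological block $\widehat Z_0(q)$ of a
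positive definite unimodular {\tt H}-graph is, up to a power of $q$, a quantum modular form
of depth two and weight one on all of $\Q$. We give a short proof which treats all such graphs
at once. The only obstruction to a radial limit is a Gauss sum, and one substitution shows that
this sum equals its own negative. The transformation law is obtained directly at rational
points, by cutting a path of integration in two.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Zagier \cite{Za} calls a function on the rationals a \emph{quantum modular form} if its failure
to be modular is better behaved than the function itself, for example real-analytic. The model
case is given by radial limits of unary false theta functions, which Lawrence and Zagier
\cite{LZ} related to WRT invariants. To describe false theta functions of rank two, Bringmann,
Kaszian, and Milas \cite{BKM} introduced forms of \emph{depth two}. For these, the failure of
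modularity is a combination of ordinary quantum modular forms with real-analytic coefficients.

Examples arise from the \emph{homological blocks} which Gukov, Pei, Putrov, and Vafa \cite{GPPV}
attach to plumbed $3$-manifolds. We are concerned with the {\tt H}-graph, the weighted tree with
leaves $1,2,5,6$, nodes $3,4$, and linking matrix
\begin{equation}\label{M}
M=\left(\begin{smallmatrix}
b_1&0&-1&0&0&0\\ 0&b_2&-1&0&0&0\\ -1&-1&b_3&-1&0&0\\
0&0&-1&b_4&-1&-1\\ 0&0&0&-1&b_5&0\\ 0&0&0&-1&0&b_6
\end{smallmatrix}\right),\qquad b_j\in\Z .
\end{equation}
We write $e(z):=e^{2\pi iz}$ and $q^\lambda:=e(\lambda\tau)$ for $\tau$ in the upper half-plane
$\HH$, and use bold letters for vectors. If $M$ is positive definite and unimodular, then there
is a single homological block,
\begin{equation}\label{Zdef}
\widehat Z_0(q):=q^{\frac{\tr(M)-18}{4}}\,\mathrm{PV}\!\int_{|w_j|=1}
\frac{\prod_{j\in\{1,2,5,6\}}\big(w_j-w_j^{-1}\big)}{\big(w_3-w_3^{-1}\big)\big(w_4-w_4^{-1}\big)}
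\sum_{\bs\ell\in(2\Z+1)^6}q^{\frac14\bs\ell^TM^{-1}\bs\ell}
\prod_{j=1}^6\frac{w_j^{\ell_j}\,dw_j}{2\pi i w_j},
\end{equation}
where PV is the Cauchy principal value.

This series belongs to the following family. Let $Q$ be a positive definite binary quadratic form
with rational coefficients. Let $\varepsilon:\Z^2\to\C$ be \emph{periodic}, that is, invariant
under $K\Z^2$ for some $K\in\N$, and assume that $\varepsilon(\bs n)=0$ if $n_1n_2=0$. Put
\[
F_{Q,\varepsilon}(\tau):=\sum_{\bs n\in\Z^2}\sgn(n_1n_2)\,\varepsilon(\bs n)\,q^{Q(\bs n)},
\]
and let $\mathcal Q_{Q,\varepsilon}$ be the set of $x\in\Q$ for which the periodic function
$\bs n\mapsto\varepsilon(\bs n)e(xQ(\bs n))$ has mean value zero. We first prove a version of
\cite[Theorem 1.1]{BMM}.

\begin{theorem}\label{T:general}
There is a quantum modular form $f:\Q\to\C$ of depth two and weight one, for some principal
congruence subgroup $\Gamma(N)$, such that $\lim_{t\to0^+}F_{Q,\varepsilon}(x+it)=f(x)$ for all
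$x\in\mathcal Q_{Q,\varepsilon}$.
\end{theorem}

Our goal is the main theorem of Bringmann, Mahlburg, and Milas \cite[Theorem 1.3]{BMM}.

\begin{theorem}\label{T:main}
Let the matrix \eqref{M} be positive definite and unimodular, with $b_1,b_2,b_5,b_6\ge2$, and set
\[
c_M:=\tfrac14\left(18-\tr(M)-\tfrac1{b_1}-\tfrac1{b_2}-\tfrac1{b_5}-\tfrac1{b_6}\right).
\]
Then $q^{c_M}\widehat Z_0(q)$ has a limit as $\tau$ tends vertically to any rational number. These
limits form a quantum modular form of depth two, weight one, and quantum set $\Q$ for some
$\Gamma(N)$.
\end{theorem}

The proof in \cite{BMM} builds a non-holomorphic companion out of double error functions and
matches two Euler--Maclaurin expansions. It then reaches the quantum set $\Q$ by a case analysis of
Gauss sums, whose hypotheses are checked on a computer-assisted list of $39$ matrices. Both halves
have since been revisited. On the analytic side, Bringmann, Kaszian, Milas, and Nazaroglu expressed
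rank two false theta functions, including $\widehat Z_0$, by holomorphic iterated integrals
\cite{BKMN1} and constructed two-variable modular completions \cite{BKMN1,BKMN2}. They point out in
\cite[Remark 1.2]{BKMN2} that this leads to quantum modular forms whenever the rational limits are
finite. Murakami \cite{Mu2} found the transformation of general false theta functions under
$\tau\mapsto-\frac1\tau$ from a Poisson summation formula with signs. On the arithmetic side, Mori
and Murakami \cite[Proposition 4.2]{MM} proved the vanishing of the Gauss sums without the list.
They verify a set of congruences for the support of $\varepsilon$ and then show, according to the
denominator of $x$, that the contributions of its residue classes either all vanish or all agree.
An indirect argument through WRT invariants is given in \cite{Mu1}.

The shortest route we can assemble from these works combines \cite{BKMN1,BKMN2} with \cite{MM}. We
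keep its starting point: Lemma \ref{L:rep} below is \cite[Proposition 3.2]{BKMN1}, and we include a
proof along the same lines. The two remaining steps are simplified as follows.
\begin{itemize}
\item No Gauss sum is computed and there are no cases. We apply a reflection of $Q$ at the primes
dividing one leaf weight, and the identity at all other primes. This preserves $e(xQ(\bs n))$ and
reverses the sign of $\varepsilon(\bs n)$. We have not found this argument in the literature.
\item No completion is constructed. We pass to the rational limit before applying a modular
transformation. The branch point of $\sqrt{w-\tau}$, which is responsible for the double cover in
\cite{BKMN2}, then lies on the boundary, so all integrands are holomorphic on $\HH$.
\end{itemize}
Beyond textbook facts, the only result that we quote is the modularity of unary theta functions.

Section \ref{S:prelim} collects elementary formulas and definitions. Section \ref{S:general}
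contains the proof of Theorem \ref{T:general}, and Section \ref{S:family} the reflection argument.
In Section \ref{S:main} we compute $\widehat Z_0(q)$ and deduce Theorem \ref{T:main}.

\section{Preliminaries}\label{S:prelim}

\subsection{Two formulas for the arctangent}
Write $Q(\bs n)=\sigma_1n_1^2+2\sigma_2n_1n_2+\sigma_3n_2^2$ and
$D:=\sigma_1\sigma_3-\sigma_2^2$. The two ways of completing the square give
$Q(\bs n)=\alpha_1^2+\beta_1^2=\alpha_2^2+\beta_2^2$, where
\[
\alpha_1:=\sqrt{\tfrac D{\sigma_1}}\,n_2,\quad
\beta_1:=\sqrt{\sigma_1}\left(n_1+\tfrac{\sigma_2}{\sigma_1}n_2\right),\qquad
\alpha_2:=\sqrt{\tfrac D{\sigma_3}}\,n_1,\quad
\beta_2:=\sqrt{\sigma_3}\left(n_2+\tfrac{\sigma_2}{\sigma_3}n_1\right).
\]
For $n_1n_2\ne0$, multiplying out shows that
\[
\left(1+i\tfrac{\beta_1}{\alpha_1}\right)\left(1+i\tfrac{\beta_2}{\alpha_2}\right)
=\frac{i\,Q(\bs n)}{\sqrt D\,n_1n_2}\left(1+i\tfrac{\sigma_2}{\sqrt D}\right).
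\]
Taking arguments yields
\begin{equation}\label{angle}
\arctan\tfrac{\beta_1}{\alpha_1}+\arctan\tfrac{\beta_2}{\alpha_2}
=\tfrac\pi2\sgn(n_1n_2)+\arctan\tfrac{\sigma_2}{\sqrt D},
\end{equation}
because both sides lie in $(-\pi,\pi)$. Next, for real $\alpha\neq0$ and $\beta$, we substitute
$t_2=y^2t_1$ and integrate over $t_1$ to get
\begin{equation}\label{arctan}
\iint_{0<t_2<t_1}\alpha\beta\,e^{-2\pi(\alpha^2t_1+\beta^2t_2)}\frac{dt_1\,dt_2}{\sqrt{t_1t_2}}
=\frac1\pi\int_0^1\frac{\alpha\beta\,dy}{\alpha^2+\beta^2y^2}
=\frac1\pi\arctan\frac\beta\alpha .
\end{equation}

\subsection{Poisson summation}
Let $\Theta_{Q,\varepsilon}(\tau):=\sum_{\bs n\in\Z^2}\varepsilon(\bs n)q^{Q(\bs n)}$.

\begin{lemma}\label{L:poisson}
If $x\in\mathcal Q_{Q,\varepsilon}$, then $\Theta_{Q,\varepsilon}(x+it)\to0$ as $t\to0^+$.
\end{lemma}

\begin{proof}
A periodic function of mean zero, such as $\varepsilon(\bs n)e(xQ(\bs n))$, is a finite linear
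combination of characters $e(\bs\mu\cdot\bs n)$ with $\bs\mu\notin\Z^2$. If $\phi$ denotes the
Fourier transform of $e^{-2\pi Q}$, then Poisson summation gives
\[
\sum_{\bs n\in\Z^2}e(\bs\mu\cdot\bs n)e^{-2\pi tQ(\bs n)}
=\frac1t\sum_{\bs m\in\Z^2}\phi\left(\frac{\bs m-\bs\mu}{\sqrt t}\right).
\]
This tends to zero, since $\phi$ is a Gaussian and $\bs m-\bs\mu$ never vanishes.
\end{proof}

\subsection{Unary theta functions}\label{S:theta}
Throughout, $4\mid N$, square roots are principal unless stated otherwise, and
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. The space
$S_{3/2}(\Gamma(N))$ of cusp forms consists of the holomorphic functions $g$ on $\HH$ with two
properties. First,
\begin{equation}\label{modular}
g(\gamma w)=\left(\tfrac cd\right)(cw+d)^{\frac32}g(w)\qquad(\gamma\in\Gamma(N)),
\end{equation}
where $(\frac cd)=\pm1$ is Shimura's extension of the Jacobi symbol. Second, for every
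$\gamma_0\in\mathrm{SL}_2(\Z)$ the function $g(\gamma_0z)$ decays exponentially as
$\operatorname{Im}z\to\infty$, uniformly in vertical strips. In particular, for each $x\in\Q$ there
are $C,\eta>0$ with
\begin{equation}\label{decay}
|g(x+it)|\le Ce^{-\eta t}\qquad\text{for all }t>0 .
\end{equation}

By \cite[Section 2]{Sh}, for $L\in\N$ and $\mu\in\Z$ the series
\[
\vartheta_{L,\mu}(w):=\sum_{m\in\mu+2L\Z}m\,e\left(\tfrac{m^2w}{4L}\right)
\]
lies in $S_{3/2}(\Gamma(4L))$. By a \emph{unary theta function} we mean a constant multiple of
$\sum_{m\in\mu+\nu\Z}m\,e(\lambda m^2w)$, where $\lambda,\mu,\nu\in\Q$ and $\lambda,\nu>0$. After
clearing denominators, this is a linear combination of the series above. Hence any finite set of
unary theta functions lies in $S_{3/2}(\Gamma(N))$ for some $N$.

\subsection{Quantum modular forms of depth two}
For $\gamma\in\Gamma(N)$ let $R_\gamma:=\{x\in\R:cx+d\ne0\}$, and let $\mathcal O(R_\gamma)$ be the
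space of real-analytic functions on $R_\gamma$. For $f:\Q\to\C$, $k\in\frac12\Z$, and
$x\in\Q\cap R_\gamma$, put
\[
J_\gamma(x):=\left(\tfrac cd\right)\lim_{t\to0^+}\sqrt{c(x-it)+d},\qquad
f|_k\gamma(x):=J_\gamma(x)^{-2k}f(\gamma x).
\]
Note that $J_\gamma(x)^2=cx+d$.

\begin{definition}
We call $f:\Q\to\C$ a \emph{quantum modular form} of weight $k$ for $\Gamma(N)$, with quantum set
$\Q$, if $f-f|_k\gamma$ extends to an element of $\mathcal O(R_\gamma)$ for each
$\gamma\in\Gamma(N)$. We call $f$ a \emph{quantum modular form of depth two} if instead each
$f-f|_k\gamma$ is a finite sum $r_0+\sum_{j\ge1}r_jf_j$, where $r_j\in\mathcal O(R_\gamma)$ and the
$f_j$ are quantum modular forms for $\Gamma(N)$.
\end{definition}

This is the definition of \cite{BKM,BMM}, except that an arbitrary open subset of $\R$ is allowed
there in place of $R_\gamma$. Our choice of square root matters only in half-integral weight and for
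$cx+d<0$. With the principal root, one uses the open set $cx+d>0$ for the forms of weight $\frac12$
below.

\section{A general construction}\label{S:general}

For $g,h\in S_{3/2}(\Gamma(N))$ and $\tau\in\HH\cup\Q$ we define, integrating along vertical lines,
\[
I_h(\tau):=\int_\tau^{i\infty}\frac{h(w)}{\sqrt{w-\tau}}\,dw,\qquad
I_{g,h}(\tau):=\int_\tau^{i\infty}\frac{g(w_1)}{\sqrt{w_1-\tau}}
\int_\tau^{w_1}\frac{h(w_2)}{\sqrt{w_2-\tau}}\,dw_2\,dw_1 .
\]
Explicitly,
\begin{equation}\label{vertical}
I_{g,h}(\tau)=i\iint_{0<t_2<t_1}g(\tau+it_1)\,h(\tau+it_2)\frac{dt_1\,dt_2}{\sqrt{t_1t_2}} .
\end{equation}
At rational points these integrals converge by \eqref{decay}. Theorem \ref{T:general} rests on two
lemmas, the first of which is due to Bringmann, Kaszian, Milas, and Nazaroglu \cite{BKMN1}.

\begin{lemma}\label{L:rep}
There are $\kappa\in\R$ and finitely many unary theta functions $g_j,h_j$ such that, on $\HH$,
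\[
F_{Q,\varepsilon}+\kappa\,\Theta_{Q,\varepsilon}=\sum_jI_{g_j,h_j}.
\]
\end{lemma}

\begin{proof}
Multiply \eqref{angle} by $\frac2\pi\varepsilon(\bs n)q^{Q(\bs n)}$, insert \eqref{arctan}, and sum
over $\bs n$. With $\kappa:=\frac2\pi\arctan\frac{\sigma_2}{\sqrt D}$, this gives
\[
F_{Q,\varepsilon}(\tau)+\kappa\,\Theta_{Q,\varepsilon}(\tau)
=2\iint_{0<t_2<t_1}(\theta_1+\theta_2)(\tau+it_1,\tau+it_2)\frac{dt_1\,dt_2}{\sqrt{t_1t_2}},
\]
where
\[
\theta_j(w_1,w_2):=\sum_{\bs n\in\Z^2}\varepsilon(\bs n)\,\alpha_j\beta_j\,
e\left(\alpha_j^2w_1+\beta_j^2w_2\right).
\]
The sum and the integral may be interchanged: by \eqref{arctan}, the absolute value of the
$\bs n$-th term of $\theta_j$ has integral at most $\frac12|\varepsilon(\bs n)q^{Q(\bs n)}|$.

In view of \eqref{vertical}, it remains to write $\theta_j$ as a finite sum of products
$g(w_1)h(w_2)$ of unary theta functions. By symmetry we take $j=1$. Let $K$ be a period of
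$\varepsilon$, and write $\frac{\sigma_2}{\sigma_1}=\frac s{s'}$ with $s\in\Z$, $s'\in\N$. The
vectors $(K,0)$ and $(-Ks,Ks')$ span a lattice of finite index in $\Z^2$. On each of its cosets
$\varepsilon$ is constant, while $n_2$ and $n_1+\frac{\sigma_2}{\sigma_1}n_2$ run independently
through rational arithmetic progressions. So each coset contributes one such product.
\end{proof}

The second lemma uses the rule for composing paths in an iterated integral, as do \cite{Ma} and
\cite[Theorem 5.1]{BKM}. Its first assertion is well known; compare \cite{LZ,BN}.

\begin{lemma}\label{L:transform}
Let $g,h\in S_{3/2}(\Gamma(N))$. As functions on $\Q$, $I_h$ is a quantum modular form of weight
$\frac12$ for $\Gamma(N)$, and $I_{g,h}$ is a quantum modular form of depth two and weight one for
$\Gamma(N)$.
\end{lemma}

\begin{proof}
For $x\in\Q$ and $w\in\HH$ set
\[
\omega_{g,x}:=\frac{g(w)\,dw}{\sqrt{w-x}},\qquad H_x(w):=\int_x^w\omega_{h,x},
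\qquad\text{so that}\qquad I_{g,h}(x)=\int_x^{i\infty}H_x\,\omega_{g,x}.
\]
Both $\omega_{g,x}$ and $H_x$ are holomorphic on $\HH$. We let paths approach cusps along
hyperbolic geodesics. Near a cusp we may then write $w=\gamma_0z$ with $z$ in a vertical strip.
There $g$ and $h$ decay exponentially in $\operatorname{Im}z$, whereas
$(w-x)^{-1/2}\frac{dw}{dz}$ grows at most polynomially; in particular $H_x$ stays bounded. Thus the
integrals below converge and, by Cauchy's theorem, depend only on their endpoints.

Let $\gamma\in\Gamma(N)$ and $x\in\Q\cap R_\gamma$. We have
\[
\left(\tfrac cd\right)J_\gamma(x)\,\sqrt{cw+d}\,\sqrt{\gamma w-\gamma x}=\sqrt{w-x}
\qquad(w\in\HH).
\]
Indeed, the two sides are holomorphic and have the same square, and their quotient tends to $1$ for
$w=x+it$, $t\to0^+$. Together with \eqref{modular} and $d(\gamma w)=(cw+d)^{-2}dw$, this shows that
\[
\gamma^*\omega_{g,\gamma x}=J_\gamma(x)\,\omega_{g,x}.
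\]
The same holds for $h$, and hence $H_{\gamma x}(\gamma w)=J_\gamma(x)H_x(w)$. With
$\varrho:=\gamma^{-1}(i\infty)$, the substitution $w\mapsto\gamma w$ therefore gives
\[
I_h|_{\frac12}\gamma(x)=\int_x^\varrho\omega_{h,x},\qquad
I_{g,h}|_1\gamma(x)=\int_x^\varrho H_x\,\omega_{g,x}.
\]
So $\gamma$ only moves the endpoint $i\infty$ to $\varrho$. If $c=0$, then both functions are
invariant. Otherwise $\varrho=-\frac dc$. Subtracting and using
$H_x(w)=I_h(x)-\int_w^{i\infty}\omega_{h,x}$, we find
\begin{equation}\label{cocycle}
I_h-I_h|_{\frac12}\gamma=r_h,\qquad I_{g,h}-I_{g,h}|_1\gamma=r_g\,I_h-r_{g,h},
\end{equation}
where
\[
r_g(x):=\int_\varrho^{i\infty}\frac{g(w)}{\sqrt{w-x}}\,dw,\qquad
r_{g,h}(x):=\int_\varrho^{i\infty}\frac{g(w_1)}{\sqrt{w_1-x}}
\int_{w_1}^{i\infty}\frac{h(w_2)}{\sqrt{w_2-x}}\,dw_2\,dw_1 .
\]

Take these integrals along the line $\operatorname{Re}w=\varrho$, on which $g$ and $h$ are
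absolutely integrable by \eqref{decay}. Continue the square root from $\HH$ to the plane cut along
the negative imaginary axis. Then $(w-x)^{-1/2}$ is holomorphic for complex $x$ with
$\operatorname{Re}x\ne\varrho$, and is bounded by $|\operatorname{Re}x-\varrho|^{-1/2}$. Hence
$r_g$, $r_h$, and $r_{g,h}$ are holomorphic for such $x$, and so belong to $\mathcal O(R_\gamma)$.
Both assertions now follow from \eqref{cocycle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
Take $g_j,h_j$ from Lemma \ref{L:rep}, and choose $N$ so that they all lie in
$S_{3/2}(\Gamma(N))$. By Lemma \ref{L:transform}, the function $f:=\sum_jI_{g_j,h_j}$ on $\Q$ is a
quantum modular form of depth two and weight one. For every $x\in\Q$, the bound \eqref{decay} and
dominated convergence in \eqref{vertical} give $\sum_jI_{g_j,h_j}(x+it)\to f(x)$ as $t\to0^+$. If
$x\in\mathcal Q_{Q,\varepsilon}$, then also $\Theta_{Q,\varepsilon}(x+it)\to0$ by Lemma
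\ref{L:poisson}, so $F_{Q,\varepsilon}(x+it)\to f(x)$.
\end{proof}

\section{A reflection and the quantum set $\Q$}\label{S:family}

Let $b_1,b_2\ge2$ be coprime and put $P_1:=b_1b_2$. Since $b_1\ne b_2$ and $b_1+b_2<P_1$, the four
numbers $P_1\pm b_2\pm b_1$ are distinct and lie strictly between $0$ and $2P_1$. We may thus define
\[
\chi_{b_1,b_2}(n):=\begin{cases}
\ell_1\ell_2&\text{if }n\equiv P_1+\ell_1b_2+\ell_2b_1\pmod{2P_1}
\text{ with }\ell_1,\ell_2\in\{\pm1\},\\
0&\text{otherwise},
\end{cases}
\]
and $\chi_{b_1,b_2}(0)=0$. Likewise let $b_5,b_6\ge2$ be coprime and $P_2:=b_5b_6$. For
$A_1,A_2\in\N$ with $A_1A_2>P_1P_2$, we consider
\begin{equation}\label{Qeps}
Q(\bs n):=\frac14\left(\frac{A_2}{P_1}n_1^2+2n_1n_2+\frac{A_1}{P_2}n_2^2\right),\qquad
\varepsilon(\bs n):=\chi_{b_1,b_2}(n_1)\,\chi_{b_5,b_6}(n_2).
\end{equation}
This pair satisfies the hypotheses of Theorem \ref{T:general}.

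\begin{theorem}\label{T:family}
If $\gcd(A_2,P_1)=1$, then $\mathcal Q_{Q,\varepsilon}=\Q$.
\end{theorem}

\begin{proof}
Interchanging $b_1$ and $b_2$ if necessary, we assume that $b_1$ is odd. Let $x\in\Q$ have
denominator $k$, and put $K:=4kA_2P_1$ and $m:=A_2n_1+P_1n_2$. The difference
$Q(\bs n)-\frac{m^2}{4A_2P_1}$ depends only on $n_2$. It is therefore enough to show, for each fixed
$n_2$, the vanishing of
\[
G:=\sum_{n_1\bmod K}\chi_{b_1,b_2}(n_1)\,e\left(\frac{kx\,m^2}{K}\right).
\]

Write $K=K_1K_2$, where $K_2$ is the largest divisor of $K$ coprime to $b_1$. Then
$\gcd(K_1,K_2)=1$, $b_1\mid K_1$, and $2A_2b_2\mid K_2$. Choose an integer $u$ with
\[
u\equiv-1\pmod{K_1},\qquad u\equiv1\pmod{K_2},
\]
and substitute
\[
n_1\longmapsto un_1+\tfrac{u-1}{A_2}P_1n_2 .
\]
This replaces $m$ by $um$. As $u^2\equiv1\pmod K$, it permutes the classes modulo $K$ and does not
change the exponential. Modulo $2P_1$ it is multiplication by the unit $u$, because
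$\frac{u-1}{A_2}$ is an even integer. Finally $u\equiv-1\pmod{2b_1}$ and $u\equiv1\pmod{2b_2}$, so
\[
u\,(P_1+\ell_1b_2+\ell_2b_1)\equiv P_1-\ell_1b_2+\ell_2b_1\pmod{2P_1}.
\]
Thus the substitution turns $\chi_{b_1,b_2}$ into $-\chi_{b_1,b_2}$, and $G=-G$.
\end{proof}

\begin{remark}
Symmetries such as $\chi_{b_1,b_2}(un)=-\chi_{b_1,b_2}(n)$ are familiar from the Weil
representations attached to Brieskorn spheres \cite{CCFGH}. The point above is that this one lifts
to a symmetry of $Q$ modulo any integer.
\end{remark}

\section{Unimodular {\tt H}-matrices and the proof of Theorem \ref{T:main}}\label{S:main}

Let $M$ be as in Theorem \ref{T:main}, and set
\[
P_1:=b_1b_2,\qquad P_2:=b_5b_6,\qquad A_1:=P_1b_3-b_1-b_2,\qquad A_2:=P_2b_4-b_5-b_6 .
\]
The integers $A_1$ and $A_2$ are principal minors of $M$, hence positive. Eliminating the four
leaves gives
\begin{equation}\label{det}
1=\det(M)=P_1P_2\det\begin{pmatrix}A_1/P_1&-1\\-1&A_2/P_2\end{pmatrix}=A_1A_2-P_1P_2 .
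\end{equation}
In particular $\gcd(A_2,P_1)=1$. A common divisor of $b_1$ and $b_2$ divides both $A_1$ and $P_1$,
so $\gcd(b_1,b_2)=1$; similarly $\gcd(b_5,b_6)=1$. All assumptions of Section \ref{S:family}
therefore hold. The following computation corresponds to \cite[Proposition 5.3]{BMM}.

\begin{proposition}\label{P:Z}
With $Q$ and $\varepsilon$ as in \eqref{Qeps}, we have
$q^{c_M}\widehat Z_0(q)=\frac14F_{Q,\varepsilon}(\tau)$.
\end{proposition}

\begin{proof}
The series in \eqref{Zdef} converges uniformly on the torus together with all its derivatives, so we
may integrate termwise. A leaf $j$ contributes $-\ell_j$ if $\ell_j=\pm1$, and $0$ otherwise. A node
$j$ contributes
$\frac1{2\pi}\int_0^{2\pi}\frac{\sin(\ell_j\varphi)}{2\sin\varphi}\,d\varphi=\frac12\sgn(\ell_j)$,
since $\ell_j$ is odd. Hence
\begin{equation}\label{Zsum}
\widehat Z_0(q)=\frac14\,q^{\frac{\tr(M)-18}4}
\sum_{\substack{\ell_1,\ell_2,\ell_5,\ell_6\in\{\pm1\}\\ \ell_3,\ell_4\text{ odd}}}
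\ell_1\ell_2\ell_5\ell_6\,\sgn(\ell_3\ell_4)\,q^{\frac14\bs\ell^TM^{-1}\bs\ell}.
\end{equation}
Put $n_1:=P_1\ell_3+\ell_1b_2+\ell_2b_1$ and $n_2:=P_2\ell_4+\ell_5b_6+\ell_6b_5$. Then $\bs n$ runs
exactly once through the support of $\varepsilon$, and
$\varepsilon(\bs n)=\ell_1\ell_2\ell_5\ell_6$. Moreover $\sgn(n_1n_2)=\sgn(\ell_3\ell_4)$, because
$b_1+b_2<P_1$ and $b_5+b_6<P_2$.

To find the exponent, we solve $M\bs y=\bs\ell$. The rows of the leaves give
$y_j=(\ell_j+y_3)/b_j$ for $j\in\{1,2\}$ and $y_j=(\ell_j+y_4)/b_j$ for $j\in\{5,6\}$. The other two
rows become $A_1y_3-P_1y_4=n_1$ and $A_2y_4-P_2y_3=n_2$. By \eqref{det}, their solution is
$y_3=A_2n_1+P_1n_2$ and $y_4=P_2n_1+A_1n_2$. Consequently
\[
\bs\ell^TM^{-1}\bs\ell-\sum_{j\in\{1,2,5,6\}}\frac1{b_j}
=\frac{n_1y_3}{P_1}+\frac{n_2y_4}{P_2}=4Q(\bs n),
\]
and the proposition follows from \eqref{Zsum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
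By Proposition \ref{P:Z}, $q^{c_M}\widehat Z_0(q)=\frac14F_{Q,\varepsilon}(\tau)$. By Theorem
\ref{T:family}, $\mathcal Q_{Q,\varepsilon}=\Q$. Theorem \ref{T:general} now shows that the vertical
limit exists at every rational number, and that these limits form a quantum modular form of depth
two and weight one.
\end{proof}

\begin{remark}
One can take $N=4A_1A_2P_1P_2$. Indeed, \eqref{det} gives $\alpha_1^2=\frac{n_2^2}{4A_2P_2}$ and
$\beta_1^2=\frac{(A_2n_1+P_1n_2)^2}{4A_2P_1}$. In the proof of Lemma \ref{L:rep} we may use the
lattice spanned by $(2P_1,0)$ and $(-2P_1P_2,2A_2P_2)$, which preserves $\varepsilon$. This writes
$\theta_1$ in terms of the products $\vartheta_{A_2P_2,\mu}(w_1)\vartheta_{A_2P_1,\nu}(w_2)$, and
$\theta_2$ is treated symmetrically.
\end{remark}

\end{document}
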